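\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{quoted}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The $p$-Calder\'on problem with one point of measurement]
{The $p$-Calder\'on Problem with Partial Data and One Point of Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\dv(\gamma|\nabla u|^{p-2}\nabla u)=0$ in a smooth bounded domain of $\R^n$, $n\geq3$. Real Dirichlet data are prescribed on an arbitrarily small part of the boundary, and the flux is recorded at a single, arbitrary boundary point. We show that, for every $p\neq2$, these measurements determine the domain and the smooth conductivity $\gamma$. For $p=2$ the statement is false.
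\end{abstract}

\maketitle

\section{Introduction}

We study a partial data inverse problem for the weighted $p$-Laplace equation. Let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary, let $\gamma\in C^\infty(\overline\Omega)$ be positive, and let $1<p<\infty$. With $a(\eta)=|\eta|^{p-2}\eta$, we write $u_f$ for the solution of
\begin{equation}\label{eqn}
\dv\big(\gamma\, a(\nabla u)\big)=0\quad\hbox{in }\Omega,\qquad u=f\quad\hbox{on }\p\Omega,
\end{equation}
where $f$ is smooth and real. The Dirichlet-to-Neumann (DN) map is
\[
\Lambda f=\gamma\,a(\nabla u_f)\cdot\nu|_{\p\Omega},
\]
with $\nu$ the outer unit normal. The function $\Lambda f$ is continuous, so it can be evaluated at a point.

For $p=2$, the recovery of $\gamma$ from $\Lambda$ is Calder\'on's problem \cite{Cal}, solved for $n\geq3$ in \cite{SU}. It is now known that one boundary patch suffices, even for anisotropic coefficients, provided that the flux is measured on the patch where the voltage is applied \cite{OAI,CFKU}. If the two sets are disjoint, uniqueness fails in general \cite{DKN}.

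Nonlinear equations can behave better. Higher order linearization gives partial data results for semilinear equations \cite{KU,LLLS}. Lai and Zhou \cite{LZ} recovered nonlinear magnetic and electric potentials from Dirichlet and Neumann data on two arbitrary open sets $\Gamma_1$ and $\Gamma_2$. For power type nonlinearities, Salo and Tzou \cite{ST} replaced $\Gamma_2$ by a point. In these works the linearization at zero is the Laplace equation, and the unknown coefficients are of lower order. They leave the question whether a nonlinearity also allows one to find the \emph{leading} coefficient from sets $\Gamma_1$, $\Gamma_2$ for which the linear problem has no uniqueness.

The basic model for this question is \eqref{eqn} with $p\ne2$, which has no linear part at zero. Its inverse problem was introduced by Salo and Zhong \cite{SZ}, who determined $\gamma|_{\p\Omega}$. See \cite{Br,BKS,GKS} for the gradient at the boundary, for inclusions, and for ordered conductivities. The main obstacle in the interior is that the equation degenerates at critical points, where unique continuation is not available. C\^arstea and Feizmohammadi \cite{CF} linearized at solutions without critical points and proved uniqueness in the plane, and for a class of analytic weights when $n\geq3$. Smooth weights in dimensions $n\geq3$ are treated in the recent preprints \cite{LL,P1} and in work of Colbrook discussed in \cite{P2}. To our knowledge, the results for \eqref{eqn} just listed all use the flux on the set where $f$ is prescribed.

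\subsection{Problem setup and strategy}
Unless stated otherwise, $p\neq2$ and $n\geq3$. We use the following standard facts. Subsolutions and supersolutions of \eqref{eqn} obey the weak comparison principle. Nonnegative solutions obey the strong maximum principle and Hopf's lemma \cite{PS}. Solutions satisfy local $C^{1,\alpha}$ estimates, in the interior and at the boundary \cite{DiB,Lie}. In particular, $f\mapsto u_f$ is continuous from $C^2(\p\Omega)$ to $C^1(\overline\Omega)$. A solution $u=u_f$ is smooth on its \emph{regular set}
\[
\Reg(u)=\{x\in\overline\Omega:\nabla u(x)\neq0\}.
\]
There the linearized equation is the elliptic equation
\begin{equation}\label{lin}
\dv(A\nabla v)=0,\qquad
A=\gamma|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
\end{equation}
Since $A\nabla u=(p-1)\gamma a(\nabla u)$, the function $u$ itself solves \eqref{lin}.

The proof has three parts. First we add to $f$ an oscillation $\e h\cos(\xi\cdot x'/h)$, localized near a point $y$. Its first order effect stays in a layer of width $h$. Its second order effect has a nonzero mean, which acts as new Dirichlet data of size $\e^2h$ and is felt at a distance. This mean depends on $\p_\nu u_f(y)$ and determines it. Hence a distant measurement gives the normal derivative on the input set, provided that the regular set connects $y$ to the point of measurement.

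Secondly, we need solutions with localized Dirichlet data whose regular sets make such connections and reach any given open subset of $\Omega$. We obtain them from a Runge approximation theorem for \eqref{eqn}. These solutions may have many critical points elsewhere.

Finally, we linearize at such a degenerate solution and continue the equality of two conductivities through its regular set. For this we use the local form of the linear uniqueness theorem in the preprint \cite{CFKU}, which builds on \cite{OAI}. It is stated in Appendix~\ref{app:local}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\geq3$, $1<p<\infty$ and $p\neq2$. For $j=1,2$, let $\Omega_j\subset\R^n$ be a bounded connected open set with $C^\infty$ boundary, let $\gamma_j\in C^\infty(\overline{\Omega}_j)$ be positive, and let $\Lambda_j$ be the associated DN-map. Suppose that $\Omega_1\cap B_0=\Omega_2\cap B_0$ for an open ball $B_0$, and that $\Gamma:=\p\Omega_1\cap B_0$ is nonempty. Let $x_*\in\p\Omega_1\cap\p\Omega_2$. If
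\begin{equation}\label{data}
\Lambda_1f(x_*)=\Lambda_2f(x_*)\qquad\hbox{for all real }f\in C_c^\infty(\Gamma),
\end{equation}
then $\Omega_1=\Omega_2$ and $\gamma_1=\gamma_2$.
\end{theorem}

In particular, on a given domain, Dirichlet data supported in $\Gamma_1$ and Neumann data on $\Gamma_2$ determine $\gamma$, for any nonempty open sets $\Gamma_1,\Gamma_2\subset\p\Omega$. By homogeneity, it is enough to have \eqref{data} for small $f$.

\begin{remark}
The hypothesis $p\neq2$ cannot be removed. Let $p=2$, $\Omega_1=\Omega_2$ and $x_*\notin\overline\Gamma$. Take a positive nonconstant solution $w$ for $\gamma_1$ whose boundary values equal $1$ on $\Gamma$ and near $x_*$. For $\gamma_2=w^2\gamma_1$ we have $u_{2,f}=u_{1,f}/w$, and \eqref{data} holds. This is the gauge invariance for disjoint data described in \cite{DKN}.
\end{remark}

The approximation result is the following.

\begin{theorem}\label{thm:runge}
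Let $\omega\subset\R^n$ be an open set which meets $\p\Omega$, with $\omega\cap\Omega$ connected. Let $u\in W^{1,p}_0(\Omega)$ be such that $\dv(\gamma a(\nabla u))$ has compact support in $\omega\cap\Omega$. Then there are $f_k\in C_c^\infty(\omega\cap\p\Omega)$ such that $\nabla u_{f_k}\to\nabla u$ in $L^p(\Omega\setminus\omega)$, and locally uniformly on $\overline\Omega\setminus\overline\omega$.
\end{theorem}

A Runge theorem for the $p$-Laplace equation was recently proved in \cite{P3}. That proof also uses rapidly growing solutions modelled on those of Wolff \cite{Wo}, and a succession of balls. We need a variable weight and a boundary condition, and we give a complete proof.

Two other ideas have known sources. The failure of oscillating boundary data to average linearly underlies \cite{Wo}, and is familiar in nonlinear homogenization \cite{BM}. The observation that a change of variables relating two linearizations of \eqref{eqn} must be conformal appears in \cite{CF} for $n=2$ and in \cite{LL} for $n\geq3$.

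The paper is arranged as follows. Section~\ref{sec:layer} treats the boundary layer. Section~\ref{sec:runge} proves Theorem~\ref{thm:runge} and constructs the background solution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Appendix~\ref{app:wolff} contains the construction of growing solutions, and Appendix~\ref{app:local} derives the linear result that we need from \cite{CFKU}.

\section{The second order linearization in a boundary layer}\label{sec:layer}

The aim of this section is to pass from the measurement at $x_*$ to the normal derivative on $\Gamma$. We work under the assumptions of Theorem~\ref{thm:main}. Replacing $B_0$ by a smaller ball, we assume from now on that $x_*\notin\overline{B_0}$. The tangential gradient is denoted by $\nabla_T$.

\begin{proposition}\label{prop:normal}
Let $f\in C_c^\infty(\Gamma)$ and $u_j=u_{j,f}$. Let $y\in\Gamma$ satisfy $\nabla_Tf(y)\neq0$, and suppose that $y$ and $x_*$ lie in the same component of $\Reg(u_1)$. Then $\p_\nu u_1(y)=\p_\nu u_2(y)$.
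\end{proposition}

\subsection{The boundary layer}
We drop the index $j$ for now. Take boundary normal coordinates $(x',x_n)$ centered at $y$, orthonormal at $0$, with $x_n>0$ in $\Omega$. The equation becomes $\dv\ba(x,\nabla u)=0$. Here $\ba(x,\eta)$ is smooth for $\eta\ne0$, is a gradient in $\eta$, and $\ba(0,\eta)=\gamma(y)a(\eta)$. The solution $u$ is smooth near $0$, because $\nabla_Tf(y)\ne0$. Let $A$ and $\ba''$ be the first and second $\eta$-derivatives of $\ba$ at $(x,\nabla u(x))$.

Fix a unit vector $\xi\in\R^{n-1}\times\{0\}$, and write $A_{\xi\xi}=A\xi\cdot\xi$ and $A_{n\xi}=A\xi\cdot e_n$. Put
\[
\varrho=(A_{nn}A_{\xi\xi}-A_{n\xi}^2)^{1/2},\qquad
\lambda=-\frac{\varrho+iA_{n\xi}}{A_{nn}},\qquad \zeta=i\xi+\lambda e_n .
\]
Then $A\zeta\cdot\zeta=0$. With $x$ as a parameter, $V^1(x,z)=\re e^{\zeta\cdot z}$ solves $\dv_z(A\nabla_zV^1)=0$ in $\{z_n>0\}$. The second order equation is
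\begin{equation}\label{second}
\dv_z(A\nabla_zV^2)=-\tfrac12\dv_z\ba''(\nabla_zV^1,\nabla_zV^1).
\end{equation}
We have
\[
\ba''(\nabla_zV^1,\nabla_zV^1)=\tfrac12\ba''(\zeta,\bar\zeta)e^{2z_n\re\lambda}
+\tfrac12\re\big(\ba''(\zeta,\zeta)e^{2\zeta\cdot z}\big)
\]
and $\dv_z(A\nabla_z(z_ne^{2\zeta\cdot z}))=-4\varrho e^{2\zeta\cdot z}$. Therefore \eqref{second} has a solution
\[
V^2=M e^{2z_n\re\lambda}+\re\big(M'z_ne^{2\zeta\cdot z}\big),\qquad
M=M(x,\xi)=\frac{\ba_n''(\zeta,\bar\zeta)}{8\varrho},
\]
with $M'$ smooth in $x$. On $z_n=0$ we have $V^1=\cos(\xi\cdot z)$ and $V^2=M$. For $x$ near $0$ and some $\kappa>0$, both functions and all their derivatives are $O(e^{-\kappa z_n})$.

\begin{lemma}\label{lem:inj}
For a given $\nabla_Tf(y)\neq0$, the function $\xi\mapsto M(0,\xi)$ depends only on $s=\p_nu(0)$, and it determines $s$.
\end{lemma}

\begin{proof}
Since $\ba$ is a gradient in $\eta$, we have $\ba_n''=\p_sA$ at $x=0$. Using $|\lambda|^2=A_{\xi\xi}/A_{nn}$, we find
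\[
\ba_n''(\zeta,\bar\zeta)=\p_sA_{\xi\xi}+\frac{A_{\xi\xi}}{A_{nn}}\p_sA_{nn}-2\frac{A_{n\xi}}{A_{nn}}\p_sA_{n\xi}
=\frac{\p_s(\varrho^2)}{A_{nn}}.
\]
Thus $M=\p_s\varrho/(4A_{nn})$. Let $b=|\nabla_Tf(y)|$, $c=(\xi\cdot\nabla_Tf(y))^2$ and $r=b^2+(p-1)s^2$. By \eqref{lin},
\[
A_{nn}=\gamma(b^2+s^2)^{\frac{p-4}2}r,\qquad
\varrho=\gamma(b^2+s^2)^{\frac{p-3}2}\sqrt{r+(p-2)c},
\]
and hence
\begin{equation}\label{M}
M(0,\xi)=\frac{(p-2)s}{4r\sqrt{b^2+s^2}}\cdot\frac{r+b^2+(p-3)c}{\sqrt{r+(p-2)c}}.
\end{equation}
As $n\geq3$, the number $c$ takes all values in $[0,b^2]$. If $s=0$, then $M(0,\cdot)=0$. If $s\neq0$, then $M^2$ is a rational function of $c$ with exactly one finite pole, at $c=-r/(p-2)$. Indeed, the last numerator in \eqref{M} equals $(p-1)(b^2+s^2)/(p-2)\neq0$ there. The pole determines $r$, and so $s^2$. Since \eqref{M} is odd in $s$, it determines $s$.
\end{proof}

\subsection{Comparison with the exact solution}
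We restore the index $j$. For small $\rho>0$, and then large $N$ and $C_0$, the function
\[
\psi(x)=C_0\big(e^{-N|x+\rho e_n|^2}-e^{-4N\rho^2}\big)
\]
satisfies $\psi(0)>3$ and $\dv(A_j\nabla\psi)>0$ on $\overline D_0$ for $j=1,2$, where $D_k=\{x_n>0,\ \psi>k\}$. Choose $\chi\in C_c^\infty(\{\psi>1\})$ equal to $1$ on $\{\psi\geq2\}$, and set
\[
w_j(x)=h\big(\e\chi V_j^1+\e^2\chi^2V_j^2\big)(x,x/h).
\]
We use the boundary data $f_h=f+w_2|_\Gamma\in C_c^\infty(\Gamma)$ for both equations, and define
\[
v_j=h^{-1}(u_{j,f_h}-u_j-w_j).
\]
Then
\begin{equation}\label{bv}
v_1=\e^2\chi^2(M_2-M_1)\quad\hbox{on }\p\Omega_1,\qquad v_2=0\quad\hbox{on }\p\Omega_2 .
\end{equation}
In the rest of this section, $K$ and $C$ are independent of $\e$ and $h$.

\begin{lemma}\label{lem:barrier}
There is $K>0$ such that the following hold for all small $\e>0$.
\begin{enumerate}
\item For each $\sigma>0$ and all small $h$, the function
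\[
u_j+w_j\pm h\big(K\e^3e^{-\kappa x_n/h}+\sigma\psi\big)
\]
is a subsolution in $D_0$ for the upper sign, and a supersolution for the lower sign.
\item For all small $h$, we have $\min_{\p\Omega_j}v_j-C\e^3\leq v_j\leq\max_{\p\Omega_j}v_j+C\e^3$ in $\Omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $j$ and treat the subsolution and the lower bound. The other case is symmetric.

(1) Let $V=\e\chi V^1+\e^2\chi^2V^2+K\e^3e^{-\kappa z_n}$, where $K\e^2\le1$. By Taylor's formula and \eqref{second},
\[
\dv_z\ba(x,\nabla u+\nabla_zV)=\big(K\e^3\kappa^2A_{nn}+O(\e^3+K\e^4)\big)e^{-\kappa z_n}
\geq\e^3e^{-\kappa z_n},
\]
if $K$ is large and then $\e$ is small. Let $\tilde u=u+h\sigma\psi$. For small $h$,
\[
\dv\ba(x,\nabla\tilde u)=h\sigma\dv(A\nabla\psi)+O(h^2)\geq0 .
\]
Adding $hV(x,x/h)$ to $\tilde u$ changes the left side by
\[
h^{-1}\dv_z\ba(x,\nabla u+\nabla_zV)+O(e^{-\kappa z_n}),\qquad z=x/h,
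\]
which is nonnegative for small $h$.

(2) Put $k=K\e^3$ and $g=\min_{\p\Omega}v-v$, so that $g\le0$ on $\p\Omega$. Let $m$ be the maximum of $\max(g,0)$ on $\{\psi=1\}\cap\overline D_0$. Outside $\overline D_1$ we have $w=0$, so comparison of $u_{f_h}$ with $u$ gives $g\leq m$ there. By (1) with $\sigma=2k$, the function $ke^{-\kappa x_n/h}+2k\psi+g$ attains its maximum over $\overline D_0$ on $\p D_0$. Therefore
\[
2k\psi+g\leq\max(k+m,\,Ck)\qquad\hbox{in }\overline D_0 .
\]
If $m>0$, restriction to $\{\psi=1\}$ gives $2k+m\leq\max(k+m,Ck)$, so $m\leq Ck$. Thus $g\leq Ck$ in all of $\Omega$, with a larger $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Suppose that the normal derivatives differ. By Lemma~\ref{lem:inj}, we can choose $\xi$ and then $\rho$ so that $|M_2-M_1|\geq\delta>0$ on $\overline D_0$. We assume $M_2-M_1\geq\delta$; otherwise reverse the inequalities and use supersolutions. By \eqref{bv} and Lemma~\ref{lem:barrier}(2),
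\begin{equation}\label{bounds}
-C\e^3\leq v_1\leq C\e^2,\qquad |v_2|\leq C\e^3 .
\end{equation}
Take $\sigma=\delta\e^2/\psi(0)$. On $\p D_2$ we have
$K\e^3e^{-\kappa x_n/h}+\sigma(\psi-2)-v_1\leq C\e^3$. By Lemma~\ref{lem:barrier}(1), this also holds in $D_2$. Hence
\begin{equation}\label{positive}
v_1\geq\delta\e^2/\psi(0)-C\e^3\qquad\hbox{in }D_3 .
\end{equation}

Let $h\to0$. Then $u_{j,f_h}\to u_j$ uniformly, and hence in $C^1$ locally away from $\overline\Gamma$. Locally in $\Reg(u_j)\setminus\overline\Gamma$, the bounded functions $(u_{j,f_h}-u_j)/h$ solve linear elliptic equations in divergence form. Their coefficients are bounded in $C^\alpha$ and converge to $A_j$. These functions vanish on $\p\Omega_j\setminus\overline\Gamma$. Along a subsequence they converge in $C^1_{\rm loc}(\Reg(u_j)\setminus\overline\Gamma)$ to solutions $v_j^\e$ of \eqref{lin}. Since $w_j/h\to0$ away from $\overline\Gamma$, the limits satisfy \eqref{bounds} and \eqref{positive}.

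At $x_*$ all gradients are normal to the boundary. So \eqref{data} shows that $x_*\in\Reg(u_2)$. Applied to $f_h$ and $f$, it gives
\[
\gamma_1|\nabla u_1|^{p-2}\p_\nu v_1^\e=\gamma_2|\nabla u_2|^{p-2}\p_\nu v_2^\e\qquad\hbox{at }x_* .
\]
The right side is $O(\e^3)$, by \eqref{bounds} and the boundary gradient estimate. Now let $\e\to0$. A subsequence of $\e^{-2}v_1^\e$ converges in the same sense to a nonnegative solution $v$ of \eqref{lin}. It is positive in $D_3$, and $v(x_*)=\p_\nu v(x_*)=0$. But $D_3$ and $x_*$ lie in the same component of $\Reg(u_1)$. This contradicts the strong maximum principle and Hopf's lemma for \eqref{lin}.
\end{proof}

\section{Runge approximation and the background solution}\label{sec:runge}

\subsection{Moving the sources}
Let $p'=p/(p-1)$. A \emph{pair} on an open set $G$ is an element $(u,F)$ of $W^{1,p}(G)\times L^{p'}(G;\R^n)$. Its \emph{source} is the distribution $\dv(\gamma F)$, and its \emph{defect} is the function
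\[
d(u,F)=\gamma\Big(\frac{|\nabla u|^p}{p}+\frac{|F|^{p'}}{p'}-F\cdot\nabla u\Big)\geq0 .
\]
The defect is convex in $F$, and vanishes exactly where $F=a(\nabla u)$. The \emph{cost} of changing $(u,F)$ to $(u',F')$ is $\int_G(d(u',F')-d(u,F))_+\,dx$.

These notions are conformally invariant. If $D\Theta=\lambda O$ with $\lambda>0$ and $O$ orthogonal, we replace $(\gamma,u,F)$ by
\[
\big(\lambda^{n-p}\gamma\circ\Theta,\ u\circ\Theta,\ \lambda^{p-1}O^TF\circ\Theta\big).
\]
The source and the defect are then pulled back as densities.

In the next lemma $x'=(x_2,\dots,x_n)$, and $B_r$ is the ball of radius $r$ about $0$. For $0<\sigma\leq1$ let
\[
Q=\{|x_1|<\sigma,\ |x'|<1\},\qquad Q^+=Q\cap\{x_1>0\},
\]
and let $S$ be the set of points of $\overline Q$ where $x_1=\sigma$ or $|x'|=1$. The lemma moves a source from $Q^+$ to a neighborhood of $S$. It is proved in Appendix~\ref{app:wolff}.

\begin{lemma}\label{lem:move}
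There are $\e_0>0$ and $k_0$, depending only on $n$ and $p$, with the following property. Suppose that $\|\nabla\log\gamma\|_{C^{k_0}(B_5)}\leq\e_0$. Let $(u,F)$ be smooth near $\overline Q$, let $\mu\in C_c^\infty(Q^+)$, and let $E$ be an open neighborhood of $S$. Then $(u,F)$ can be changed on a compact subset of $Q$, at arbitrarily small cost, to a pair $(u',F')$ such that $\dv(\gamma(F'-F))+\mu$ has compact support in $E\cap Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
\noindent\textbf{Step 1: Extension.}
Let $N\Subset\omega$ be a small connected neighborhood of a boundary point. We choose it disjoint from the support of the source of $u$, and invariant under the reflection $\iota$ in boundary normal coordinates. Put
\[
G=\Omega\cup N,\qquad \omega'=(\omega\cap\Omega)\cup N,\qquad E_0=N\setminus\overline\Omega .
\]
Extend $\gamma$ smoothly, and $u$ by zero. Let $F=a(\nabla u)$ in $\Omega$, and extend the vector density $\gamma F$ to $E_0$ as minus its push-forward by $\iota$. For $\phi\in C_c^\infty(N)$,
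\[
\int_N\gamma F\cdot\nabla\phi\,dx=\int_{N\cap\Omega}\gamma F\cdot\nabla(\phi-\phi\circ\iota)\,dx=0 .
\]
Thus the source of $(u,F)$ has compact support in the connected open set $\omega'$, and the defect vanishes in $\Omega$.

\medskip\noindent\textbf{Step 2: Moving the source into $E_0$.}
Call an open set $V\subset\omega'$ \emph{removable} if the following holds for every open $E$ with $E_0\subset E\subset\omega'$. Any pair whose source has compact support in $E\cup V$ can be changed on a compact subset of $\omega'$, at arbitrarily small cost, to a pair whose source has compact support in $E$. The set $E_0$ is removable, and so are finite unions of removable sets. Let $\mathcal O$ be the union of all removable sets. We claim that $\mathcal O=\omega'$.

Otherwise there are a ball $B=B(x_c,\rho)\subset\mathcal O$ and a point $x_0\in\p B\cap(\omega'\setminus\mathcal O)$. For large $\tau$, put $\sigma=1/(4\tau)$ and
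\[
\Theta(x)=x_c+\rho(\tau+\sigma/2)\,O\,\frac{x+\tau e_1}{|x+\tau e_1|^2},
\]
where the rotation $O$ is chosen so that $\Theta(\sigma e_1/2)=x_0$. On $S$ we have $|x+\tau e_1|>\tau+\sigma/2$. So $\Theta(S)$ is a compact subset of $B$, and has a removable neighborhood $V$. As $\tau\to\infty$, the set $\Theta(B_5)$ shrinks to $x_0$, and the logarithmic gradient of the transformed weight tends to $0$ in $C^{k_0}(B_5)$. Fix $\tau$ so that $\Theta(B_5)\Subset\omega'$ and Lemma~\ref{lem:move} applies.

Consider a pair whose source has compact support in $E\cup\Theta(Q^+)$. We first make it smooth near $\Theta(\overline Q)$ by de Rham's regularization. Take $\zeta\in C_c^\infty(\omega')$ equal to $1$ near that set. Pull back $u$ and the vector density $\gamma F$ by $x\mapsto x+\zeta(x)s$, and average against a mollifier in $s\in\R^n$. This commutes with the divergence, moves the support of the source as little as we wish, and has arbitrarily small cost.

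The source is now the sum of a function in $C_c^\infty(\Theta(Q^+))$ and a distribution with compact support in $E$. Lemma~\ref{lem:move} moves the first term into $V$, which is removable. Hence $\Theta(Q^+)$ is removable. It contains $x_0$, a contradiction.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\eta>0$. By Step 2 we can change $(u,F)$, on a compact subset of $\omega'$, to a pair with $\dv(\gamma F')=0$ in $\Omega$ and $\int_\Omega d(u',F')<\eta$. After mollifying $u'-u$, we have $f=u'|_{\p\Omega}\in C_c^\infty(\omega\cap\p\Omega)$. The solution $u_f$ minimizes $\int_\Omega\gamma|\nabla u|^p$ for its boundary values, and $\int_\Omega\gamma F'\cdot\nabla(u_f-u')=0$. Therefore $\int_\Omega d(u_f,F')<\eta$. On $\Omega\setminus\omega$ we have $F'=a(\nabla u)$, so that
\[
d(u_f,F')\geq c\,(|\nabla u|+|\nabla u_f|)^{p-2}|\nabla u_f-\nabla u|^2 .
\]
As $\eta\to0$, this gives convergence in $L^p(\Omega\setminus\omega)$, using H\"older's inequality if $p<2$. The local $C^{1,\alpha}$ estimates give the locally uniform convergence.
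\end{proof}

\subsection{The background solution}

\begin{proposition}\label{prop:background}
Let $\Gamma\subset\p\Omega$ be open, let $y\in\Gamma$ and $x_*\in\p\Omega\setminus\overline\Gamma$, and let $U\subset\Omega$ be open and nonempty. There is $f\in C_c^\infty(\Gamma)$ with $f(y)>0$ and $\nabla_Tf(y)\neq0$, such that
\begin{enumerate}
\item $y$ and $x_*$ lie in the same component of $\Reg(u_f)$;
\item the component of $y$ in $\Reg(u_f)\cap\{u_f>0\}$ meets $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subset U$ be a closed ball. Let $u\in W^{1,p}_0(\Omega)$ equal $1$ on $K$ and solve the equation in $\Omega\setminus K$. Then $0<u<1$ there. By Hopf's lemma, the set $R=\{x\in\overline\Omega\setminus K:\nabla u\neq0\}$ contains $\p\Omega$ and a shell adjacent to $K$.

We show that $R$ is connected. The function $\dv a(\nabla u)=-\nabla\log\gamma\cdot a(\nabla u)$ is bounded in $\Omega\setminus K$. So the continuous divergence free field $X=\gamma a(\nabla u)$ belongs to $W^{1,2}_{\rm loc}(\Omega\setminus K)$, by the local estimate in \cite{CM}. Suppose that $R'$ is a component of $R$ which does not contain the shell. Let $\beta$ be smooth, zero near $0$ and one on $[1,\infty)$. In $\Omega$ we have
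\[
\big|\dv\big(1_{R'}\beta(|X|/\delta)X\big)\big|\leq C|DX|\,1_{R'\cap\{|X|<\delta\}},
\]
and the right side tends to $0$ in $L^2_{\rm loc}$ as $\delta\to0$. Thus $1_{R'}X$ is divergence free in $\Omega$. Testing with $u$ gives $\int_{R'}\gamma|\nabla u|^p=0$, which is impossible.

Choose polygonal arcs in $R$ from $y$ to $x_*$ and from $y$ to a point of $U$. We require that they meet $\p\Omega$ only at the endpoints $y$ and $x_*$, and normally. Let $\Sigma$ be their union. Since $n\geq3$, the set $\Omega\setminus\Sigma$ is connected. Hence there is an open set $\omega\supset K$ as in Theorem~\ref{thm:runge}, with $\overline\omega\cap\Sigma=\emptyset$ and $\omega\cap\p\Omega\subset\Gamma$.

The resulting solutions $u_{f_k}$ vanish at $y$, so they converge to $u$ in $C^1$ near $\Sigma$. For large $k$ they have no critical points on $\Sigma$ and are positive on $\Sigma\cap\Omega$. By continuity and comparison, both properties persist if we add to $f_k$ a small nonnegative function in $C_c^\infty(\Gamma)$. We choose it with positive value and nonzero tangential gradient at $y$.
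\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two key lemmas}
We first linearize at a solution $u=u_f$ which may have critical points. Put
\[
\mathcal E(w)=\int_{\Reg(u)}A\nabla w\cdot\nabla w\,dx .
\]
Let $\mathcal V$ be the space of $w\in W^{1,p}(\Omega)$ with $\mathcal E(w)<\infty$. When $p<2$, we also require that $\nabla w=0$ a.e.\ on $\{\nabla u=0\}$. Let $N\subset\Omega$ be a smooth domain with $\overline N\subset\Reg(u)$, and let $\Gamma'$ be an open set compactly contained in the relative interior of $\p N\cap\p\Omega$. For $g\in C_c^\infty(\Gamma')$ define
\[
\mathfrak q(g)=\inf\{\mathcal E(w):w\in\mathcal V,\ w|_{\p\Omega}=g\}.
\]
This is a quadratic form, and $\mathfrak q(g,g')$ denotes its polarization.

\begin{lemma}\label{lem:lin}
For $g,g'\in C_c^\infty(\Gamma')$,
\[
\frac{d}{d\e}\Big|_{\e=0}\int_{\p\Omega}g'\,\Lambda(f+\e g)\,dS=\mathfrak q(g,g').
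\]
Moreover, the operator on $\Gamma'$ defined by $\mathfrak q$ differs from the DN-map $\Lambda_A$ of \eqref{lin} in $N$ by an operator which is continuous from $H^{1/2}_{\rm comp}(\Gamma')$ to $C^\infty(\Gamma')$.
\end{lemma}

\begin{proof}
The functional $I(f)=\frac1p\int\gamma|\nabla u_f|^p$ is convex, with derivative $\Lambda f$. We have
\[
J_\e(g):=\e^{-2}\Big(I(f+\e g)-I(f)-\e\int g\Lambda f\Big)
=\min_{w|_{\p\Omega}=g}\int_\Omega b_\e(x,\nabla w)\,dx,
\]
where
\[
b_\e(x,\eta)=\frac{\gamma}{\e^2}\Big(\frac{|\nabla u+\e\eta|^p-|\nabla u|^p}p-\e a(\nabla u)\cdot\eta\Big)
\asymp(|\nabla u|+|\e\eta|)^{p-2}|\eta|^2 .
\]
Dominated convergence for each $w\in\mathcal V$ gives $\limsup 2J_\e(g)\leq\mathfrak q(g)$.

The minimizer is $w_\e=(u_{f+\e g}-u)/\e$, and $\e\nabla w_\e\to0$ uniformly. Hence, for each $\delta>0$,
\begin{equation}\label{quad}
2b_\e(x,\nabla w_\e)=(1+o(1))A\nabla w_\e\cdot\nabla w_\e\quad\hbox{uniformly on }\{|\nabla u|>\delta\}.
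\end{equation}
Take a sequence along which $J_\e(g)$ tends to its lower limit.

If $p>2$, then $\mathcal E(w_\e)$ is bounded. A subsequence of $\nabla w_\e$ converges weakly in $L^2$ with the weight $A$. By \eqref{quad} and $\delta\to0$, the squared norm of the limit is at most $\liminf2J_\e(g)$. By Mazur's lemma it is at least $\mathfrak q(g)$.

If $p<2$, then $w_\e$ is bounded in $H^1(\Omega)$, and
\[
\int_{\{\nabla u=0\}}|\nabla w_\e|^2\leq C\|\e\nabla w_\e\|_\infty^{2-p}\to0 .
\]
By \eqref{quad}, a weak limit $w$ lies in $\mathcal V$, has trace $g$, and satisfies $\mathcal E(w)\leq\liminf2J_\e(g)$.

In both cases $2J_\e\to\mathfrak q$ pointwise. On the span of $g$ and $g'$ these are differentiable convex functions, so their gradients converge. This proves the first assertion.

A minimizing sequence for $\mathfrak q(g)$ is Cauchy for $\mathcal E$. By Poincar\'e's inequality it converges in $H^1(N)$ to a solution $v$ of \eqref{lin}. This solution is linear in $g$, satisfies $\|v\|_{H^1(N)}\leq C\|g\|_{H^{1/2}}$, and $\mathfrak q(g,g')=\int_{\Gamma'}g'A\nabla v\cdot\nu\,dS$. It differs from the solution in $N$ with boundary values $g$ by a solution which vanishes on $\Gamma'$. Boundary regularity gives the second assertion.
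\end{proof}

The next lemma is linear, and is proved in Appendix~\ref{app:local}. We write
\[
\Phi_*A=\big(|\det D\Phi|^{-1}D\Phi\,A\,D\Phi^T\big)\circ\Phi^{-1}.
\]
By a \emph{symmetric Green kernel} of $L=-\dv A\nabla$ on an open set we mean a symmetric distribution $G(x,x')$ with $L_xG=\delta(x-x')$. No boundary condition is imposed.

\begin{lemma}\label{lem:local}
Let $A_1,A_2$ be smooth, symmetric and positive definite near $x_0\in\R^n$, with symmetric Green kernels $G_1,G_2$. Let $W$ be one side of a smooth hypersurface through $x_0$. If $A_1=A_2$ on $W$ and $G_1=G_2$ on $W\times W$, then there is a diffeomorphism $\Phi$ between neighborhoods of $x_0$ which is the identity on $W$ and satisfies $\Phi_*A_1=A_2$.
\end{lemma}

We also record a consequence of \eqref{lin}:
\begin{equation}\label{iso}
\gamma|\nabla u|^{p-2}I=A-\frac{p-2}{p-1}\,\frac{A\nabla u\otimes A\nabla u}{A\nabla u\cdot\nabla u}.
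\end{equation}
The right side transforms in the same way as $A$. Hence, if $\Phi_*A_1=A_2$ and $u_2\circ\Phi=u_1$ for two such linearizations, then $\Phi$ is conformal. By Liouville's theorem it is locally a M\"obius transformation.

\subsection{Uniqueness result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $y\in\Gamma$ and put $c_0=\gamma_1(y)/\gamma_2(y)$. Let $U\subset\Omega_1$ be open and nonempty, and take $f$ from Proposition~\ref{prop:background} for $(\Omega_1,\gamma_1)$. Write $u_j=u_{j,f}$, with the corresponding $A_j$, $\mathcal E_j$, $\mathcal V_j$ and $\mathfrak q_j$. Both $u_j$ are regular near $y$. We choose the same small sets $N$ and $\Gamma'\ni y$ for both, with $\Gamma'$ connected and $\nabla_Tf\neq0$ on $\overline{\Gamma'}\subset\Gamma$.

\medskip\noindent\textbf{Step 1: The linearized data.}
Let $g\in C_c^\infty(\Gamma')$. For small $\e$, Proposition~\ref{prop:normal} applies to $f+\e g$ at every point of $\Gamma'$. The two solutions thus have the same gradient on $\Gamma'$. With $c=\gamma_1/\gamma_2$, this gives
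\begin{equation}\label{same}
\Lambda_1(f+\e g)=c\,\Lambda_2(f+\e g)\qquad\hbox{on }\Gamma' .
\end{equation}
By Lemma~\ref{lem:lin}, $\mathfrak q_1(g,g')=\mathfrak q_2(g,cg')$, and the pseudodifferential operators $\Lambda_{A_1}$ and $c\Lambda_{A_2}$ have the same full symbol on $\Gamma'$. Both $\Lambda_{A_j}$ are symmetric, so the commutator $[c,\Lambda_{A_2}]$ has zero symbol. The principal symbol of $\Lambda_{A_2}$ is the square root of a positive definite quadratic form. It follows that $\nabla_Tc=0$, that is, $c=c_0$ on $\Gamma'$.

In Steps 2 and 3 we replace $\gamma_2$ by $c_0\gamma_2$. This does not change $u_2$. Now \eqref{same} holds with $c=1$, and $\mathfrak q_1=\mathfrak q_2$.

\medskip\noindent\textbf{Step 2: Local result.}
Write $A_j=\sqrt{\det g_j}\,g_j^{-1}$ with a Riemannian metric $g_j$. The full symbol of $\Lambda_{A_j}$ determines the Taylor series of $g_j$ along $\Gamma'$ in boundary normal coordinates \cite[Proposition 1.3]{LU}. So there is a diffeomorphism $\Psi$ near $y$, fixing $\Gamma'$ pointwise and preserving its sides, such that $\Psi_*A_1$ and $A_2$ agree to infinite order on $\Gamma'$.

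Let $P_1$ be a small ball about $y$, with $\overline P_1\cap\p\Omega_1\subset\Gamma'$, and let $P_2=\Psi(P_1)$. Put $C_j=P_j\setminus\overline\Omega_j$. Extend $A_1$ smoothly to $C_1$, and define $A_2=\Psi_*A_1$ on $C_2$. This extension is also smooth. Let $R_j$ be the component of $P_j\cup(\Reg(u_j)\cap\Omega_j)$ which contains $P_j$.

On the space $C_c^\infty(P_j)+(\mathcal V_j\cap W_0^{1,p}(\Omega_j))$, which contains $C_c^\infty(R_j)$, consider the form
\[
\mathcal E_j(w)+\int_{C_j}A_j\nabla w\cdot\nabla w\,dx .
\]
All these functions vanish on $\Gamma'\setminus\overline P_j$. By Poincar\'e's inequality, the form controls the $H^1$ norm on compact subsets of $R_j$. The Riesz theorem in the completion, taken modulo null vectors, therefore gives a symmetric Green kernel $G_j$ on $R_j$. For $\varphi\in C_c^\infty(C_j)$ it satisfies
\[
\langle G_j\varphi,\varphi\rangle=\sup_{\phi\in C_c^\infty(P_j)}
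\Big(2\int\varphi\phi\,dx-\int_{C_j}A_j\nabla\phi\cdot\nabla\phi\,dx-\mathfrak q_j(\phi|_{\Gamma'})\Big).
\]
Since $\mathfrak q_1=\mathfrak q_2$, we obtain $G_1=G_2\circ(\Psi\times\Psi)$ on $C_1\times C_1$.

Apply Lemma~\ref{lem:local} to $A_1$ and $(\Psi^{-1})_*A_2$. We get a diffeomorphism $\Phi$ near $y$, equal to $\Psi$ on $C_1$, with $\Phi_*A_1=A_2$. On the interior side, $u_1$ and $u_2\circ\Phi$ solve $\dv(A_1\nabla v)=0$. By \eqref{same} they have the same Cauchy data, so they agree near $y$.

By \eqref{iso}, $\Phi$ is a M\"obius transformation on that side. A M\"obius transformation which fixes a piece of a hypersurface pointwise is the identity or a reflection, as one sees by sending a fixed point to infinity. Since $\Phi$ preserves sides, it is the identity there. Thus $u_1=u_2$ and $\gamma_1=\gamma_2$ in $\Omega_1$ near $y$.

Moreover, $G_1-G_2\circ(\Phi\times\Phi)$ solves the homogeneous equation in each variable near $(y,y)$, and vanishes on $C_1\times C_1$. By unique continuation, $G_1=G_2$ in $\Omega_1\times\Omega_1$ near $(y,y)$.

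\medskip\noindent\textbf{Step 3: Global result.}
Let $R\subset R_1$ be the part in $\Omega_1$ of the component of $y$ in $\Reg(u_1)\cap\{u_1>0\}$. It is open and connected, and it meets $U$. Let $\mathcal O$ be the component, adjacent to $y$, of the interior of
\[
\{x\in R\cap\Omega_2:\ \gamma_1(x)=\gamma_2(x),\ u_1(x)=u_2(x)\}.
\]
Then $\mathcal O\subset R_2$ and $A_1=A_2$ on $\mathcal O$. Unique continuation in each variable gives $G_1=G_2$ on $\mathcal O\times\mathcal O$.

If $\mathcal O\neq R$, there are a ball $W\subset\mathcal O$ and a point $x_0\in\p W\cap(R\setminus\mathcal O)$. By continuity,
\[
u_2(x_0)=u_1(x_0)>0,\qquad\nabla u_2(x_0)=\nabla u_1(x_0)\neq0 .
\]
The function $u_2$ vanishes on $\p\Omega_2\setminus\Gamma$, and $x_0\notin\Gamma$. Hence $x_0\in\Omega_2$, and then $x_0\in R_2$. Lemma~\ref{lem:local} gives $\Phi$ near $x_0$, equal to the identity on $W$, with $\Phi_*A_1=A_2$. By unique continuation, $u_2\circ\Phi=u_1$. By \eqref{iso}, $\Phi$ is a M\"obius transformation, and hence the identity. So $x_0\in\mathcal O$, a contradiction. Thus $\mathcal O=R$.

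We return to the original $\gamma_2$. We have shown that every nonempty open $U\subset\Omega_1$ contains a point of $\Omega_2$ at which $\gamma_1=c_0\gamma_2$. Hence $\overline\Omega_1\subset\overline\Omega_2$. The hypotheses are symmetric and the boundaries are smooth, so $\Omega_1=\Omega_2$. Then $\gamma_1=c_0\gamma_2$ everywhere, and $\Lambda_1=c_0\Lambda_2$. Since $\Lambda_1f(x_*)\neq0$, condition \eqref{data} gives $c_0=1$.
\end{proof}

\appendix

\section{Exponentially growing solutions}\label{app:wolff}

In this appendix we prove Lemma~\ref{lem:move}. We construct an exact solution whose gradient has size $e^{x_1/h}$. In $Q^+$ the given pair and its source are then a small perturbation of this solution, while for $x_1<0$ the solution is negligible. Constants $C$ depend only on $n$ and $p$.

\begin{proof}[Proof of Lemma~\ref{lem:move}]
\noindent\textbf{Step 1: Wolff's solution and its linearization.}
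Let $\vartheta(z_2)$ solve $\vartheta'=-(p-1)/m$, where $m=1+(p-2)\sin^2\vartheta$. Modulo $2\pi$ it is periodic, with a period $\varpi$. Put
\[
t=z_1+\ell(\vartheta),\qquad \ell=\frac{p-2}{2(p-1)}\sin^2\vartheta,\qquad U_0=e^t\cos\vartheta .
\]
Then $\nabla U_0=e^t(\cos\vartheta,\sin\vartheta,0,\dots,0)$. Let $A_0=a'(\nabla U_0)$ and $\mathcal L=\dv A_0\nabla$. The coordinates $(t,z')$ preserve volume, and in them
\[
A_0=e^{(p-2)t}\operatorname{diag}\big((p-1)/m,\,m,\,1,\dots,1\big).
\]
Therefore
\begin{equation}\label{L}
\mathcal L=\frac{p-1}{m}e^{(p-2)t}\big(\p_t^2+(p-2)\p_t-H\big),\qquad
H=-(p-1)\p_\vartheta^2-\frac{m}{p-1}\sum_{i\geq3}\p_{z_i}^2 .
\end{equation}
In particular $(p-1)\dv a(\nabla U_0)=\mathcal LU_0=0$. This is Wolff's solution \cite{Wo}.

\medskip\noindent\textbf{Step 2: A right inverse.}
Let $N$ be a large integer and $h=10/(N\varpi)$. We consider functions which are $N\varpi$-periodic in $z_2,\dots,z_n$. Such a function is uniquely a sum $v=\sum_kv_k$, over $k\in(\Z/N\Z)^{n-1}$, with
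\[
v_k(t,z'+\varpi l)=e^{2\pi ik\cdot l/N}v_k(t,z'),\qquad l\in\Z^{n-1}.
\]
For $r=0,1,2$ and $j\in\Z$, set
\[
|v|_{r,j}=\sum_k\|v_k\|_{C^{r,1/2}(\{|t-j|\leq1\})}.
\]
We have $|vw|_{r,j}\leq C|v|_{r,j}|w|_{r,j}$, uniformly in $N$. If $g$ is $10$-periodic in the last $n-1$ variables, its Fourier series shows that
\begin{equation}\label{slow}
|g(h\,\cdot)|_{r,j}\leq C\|g\|_{C^{n+3}} .
\end{equation}
The map $a$ is homogeneous, and real analytic away from $0$. We can therefore sum its Taylor series at $\nabla U_0$ in these algebras. If $|\eta|_{1,j},|\eta'|_{1,j}\leq\delta e^j$ and $\delta$ is small, we get
\begin{equation}\label{taylor}
\big|a(\nabla U_0+\eta)-a(\nabla U_0+\eta')-A_0(\eta-\eta')\big|_{1,j}\leq C\delta e^{(p-2)j}|\eta-\eta'|_{1,j}.
\end{equation}

For $0<\theta\leq1$, define Banach spaces of real functions by
\[
\|v\|_{X_\theta}=\sup_je^{-\theta j}|v|_{2,j},\qquad
\|g\|_{Y_\theta}=\sum_je^{-(p-2+\theta)j}|g|_{0,j}.
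\]
We claim that $\mathcal L$ has a right inverse $\mathcal G_\theta:Y_\theta\to X_\theta$ of norm at most $C$. We separate variables, as in \cite{KSU}. For each $k$, the operator $H$ is self-adjoint and nonnegative on $L^2([0,\varpi]^{n-1},dz'/m)$ with the above quasiperiodic conditions. For an eigenvalue $\lambda$, the roots $\mu_-<\mu_+$ of $\mu^2+(p-2)\mu=\lambda$ satisfy $\mu_-\leq0$ and $\mu_+-\mu_-\geq|p-2|$. A fundamental solution of $\p_t^2+(p-2)\p_t-\lambda$ is
\[
K_\lambda(t)=\frac1{\mu_+-\mu_-}
\begin{cases}
(e^{\mu_+t}-e^{\mu_-t})1_{t>0},&\mu_+\leq\theta,\\
-e^{\mu_-t}1_{t>0}-e^{\mu_+t}1_{t<0},&\mu_+>\theta .
\end{cases}
\]
In both cases $|K_\lambda(t)|\leq e^{\theta t}/|p-2|$. By the spectral theorem we obtain a solution of $\mathcal Lv_k=g_k$ with
\[
\sup_te^{-\theta t}\|v_k(t)\|_{L^2}\leq C\int_\R e^{-(p-2+\theta)t}\|g_k(t)\|_{L^2}\,dt,
\]
where the norms are over one cell. Interior Schauder estimates and summation over $k$ prove the claim. The resulting operator preserves real functions.

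\medskip\noindent\textbf{Step 3: An exact solution for the weight $\gamma$.}
Let $b\in C_c^\infty(B_5;\R^n)$ be $\nabla\log\gamma$ times a fixed cutoff equal to $1$ on $B_4$. We use the coordinates
\[
z=x/h+\phi(x),
\]
where $\phi=(\phi_1,\phi_2,0,\dots,0)\in C_c^\infty(B_5;\R^n)$ is chosen below, independently of $h$. Functions in $C_c^\infty(B_5)$ are regarded as functions of $z$ and extended periodically, so that \eqref{slow} applies. Put
\[
D_i=h\p_{x_i}=\p_{z_i}+h\sum_l(\p_i\phi_l)\p_{z_l},\qquad
\Dv F=(D+hb)\cdot F,\qquad \mathcal N(U)=\Dv a(DU).
\]
On $B_4$ we have $\Dv F=h\gamma^{-1}\dv_x(\gamma F)$. So $\mathcal N(U)=0$ is our equation for $hU$.

The term of order $h$ in $\mathcal N(U_0)$ is $hS_0$, where
\[
S_0=b\cdot a(\nabla U_0)+\sum_{i,l}(\p_i\phi_l)\,S_{il},\qquad
S_{il}=\p_la_i(\nabla U_0)+\dv(A_0e_i\,\p_lU_0)=\mathcal L(z_i\p_lU_0).
\]
Each $S_{il}$, and each component of $a(\nabla U_0)$, is $e^{(p-1)t}$ times a periodic function of $\vartheta$. By \eqref{L},
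\[
\mathcal L(e^tw(\vartheta))=(p-1)^2m^{-1}e^{(p-1)t}(w''+w).
\]
So every such function has the form
\[
\mathcal L(e^tw)+m^{-1}e^{(p-1)t}(c_1\cos\vartheta+c_2\sin\vartheta),
\]
with $w$ smooth and periodic, and with a unique $c\in\R^2$. For $S_0$ with $x$ frozen, we have $c=P_0b+\sum_iP_i\p_i(\phi_1,\phi_2)$, with constant matrices $P_i$. Since $z_1=t-\ell$ and
\[
\mathcal L(t\,\p_lU_0)=p(p-1)m^{-1}e^{(p-2)t}\p_lU_0,
\]
we find $P_1=p(p-1)I$. The determinant of the system $c=0$ is thus a nonzero operator with constant coefficients. It has a fundamental solution by the Malgrange--Ehrenpreis theorem, and this distribution has finite order on bounded sets. Convolution, Cramer's rule and a cutoff give a real $\phi$ with $c=0$ on $B_4$. If $k_0$ is large enough, then $\|b\|_{C^{n+10}}+\|\phi\|_{C^{n+10}}\leq C\e_0$.

We can now cancel $S_0$ by a finite sum $U_1=\sum_\alpha c_\alpha(x)e^tw_\alpha(\vartheta)$, in which the $c_\alpha$ are the entries of $b$ and $\nabla\phi$. Fix $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. By \eqref{slow} and \eqref{taylor},
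\[
|\zeta\mathcal N(U_0+hU_1)|_{0,j}\leq C\e_0h^2e^{(p-1)j}.
\]
Only $O(1/h)$ of the slabs $\{|t-j|\le1\}$ meet $\supp\zeta$. Hence the $Y_1$ norm is at most $C\e_0h$. Consider the map
\[
r\mapsto-\mathcal G_1\,\zeta\big(\mathcal N(U_0+hU_1+r)-\mathcal Lr\big).
\]
By \eqref{taylor} and the same count of slabs, its Lipschitz constant on the ball $\|r\|_{X_1}\leq C_1\e_0h$ is at most $C(1+C_1)\e_0$. For large $C_1$ and then small $\e_0$, it is a contraction of this ball. Its fixed point gives $U=U_0+hU_1+r$ with
\begin{equation}\label{U}
\mathcal N(U)=0\ \hbox{ on }B_3,\qquad |U-U_0|_{2,j}+|DU-\nabla U_0|_{1,j}\leq C\e_0he^j .
\end{equation}

\medskip\noindent\textbf{Step 4: Absorbing the source.}
Extend $u$ and $F$ from a neighborhood of $\overline Q$ to smooth functions with compact support in $B_3$. Constants $C'$ may depend on them, and $\nabla u$ denotes the gradient in $x$. Put $\theta_0=\max(0,2-p)<1$ and $\theta=(1+\theta_0)/2$. Let $\chi=\chi_0(t-T)$, where $\chi_0$ is a fixed smooth function increasing from $0$ to $1$ on $[0,1]$, and $T$ is large. Define
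\[
Z(r)=A_0Dr+\chi\big[a(DU+Dr+\nabla u)-a(DU)-A_0Dr-F\big].
\]
On the unit ball of $X_\theta$, consider the map
\begin{equation}\label{fix}
r\mapsto-\mathcal G_\theta\,\zeta\big(\Dv Z(r)-\mathcal Lr+h\mu/\gamma\big).
\end{equation}
On the slabs which meet $\supp\chi$, estimate \eqref{taylor} applies with $\delta=C\e_0h+C'e^{(\theta-1)j}$, by \eqref{U}. The operator $\Dv A_0D-\mathcal L$ has coefficients of size $C\e_0he^{(p-2)j}$. Summing over $j$, we see that \eqref{fix} has Lipschitz constant at most
\[
C\e_0+C'e^{-(1-\theta)T}.
\]
At $r=0$, the bracket in $Z$ has $|\cdot|_{1,j}$ norm at most $C'(e^{(p-2)j}+1)$. On $\supp\mu$ we have $t\geq c/h$ for some $c>0$. So the image of $0$ has norm at most $C'e^{-(\theta-\theta_0)T}+o(1)$ as $h\to0$.

Decrease $\e_0$ if necessary, depending only on $n$ and $p$, and then fix $T$ large. For small $h$, the map \eqref{fix} has a fixed point $r$ with $\|r\|_{X_\theta}\leq1$. Put $P=a(DU)+A_0Dr$ and
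\[
\widetilde F=F+a(DU)+Z(r)=\chi\,a(\nabla u+DU+Dr)+(1-\chi)(F+P).
\]
Then
\begin{equation}\label{source}
\dv(\gamma(\widetilde F-F))=-\mu\qquad\hbox{in }B_3 .
\end{equation}
Moreover, with a constant independent of $h$,
\begin{equation}\label{decay}
|U|+|DU|+|r|+|Dr|+|P|\leq C_Te^{(\theta-\theta_0)t}\qquad\hbox{for }t\leq T+1 .
\end{equation}

\medskip\noindent\textbf{Step 5: Cutting off.}
Let $\beta(x_1)$ be smooth, zero near $-\sigma$ and one for $x_1\geq-\sigma/2$. In $Q$ set
\[
\widetilde P=\beta P-\gamma^{-1}\beta'(x_1)\,e_2\int_0^{x_2}(\gamma P\cdot e_1)(x_1,s,x_3,\dots,x_n)\,ds .
\]
For $x_1<-\sigma/4$ and small $h$, we have $\chi=0$ and $\dv(\gamma P)=0$. Therefore $\gamma(\widetilde P-P)$ is divergence free in $Q$. Choose $\zeta_1,\zeta_2\in C^\infty(\overline Q;[0,1])$ which vanish near $S$ and equal $1$ near $\overline Q\setminus E$, with $\zeta_2=1$ near $\supp\zeta_1$. Define
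\[
u'=u+h\zeta_1\beta(U+r),\qquad
F'=\zeta_2\chi\,a(\nabla u')+(1-\zeta_2\chi)(F+\zeta_1\widetilde P).
\]
This pair equals $(u,F)$ near $\p Q$. Near $\overline Q\setminus E$ we have $F'=\widetilde F+\widetilde P-P$. By \eqref{source}, the source has the required form.

It remains to estimate the cost. Suppose first that $t\geq T+1$. Where $\zeta_2=1$, the new defect is zero. Elsewhere $\nabla u'=\nabla u$, and $F'$ is a convex combination of $a(\nabla u)$ and $F$. So the defect does not increase on $\{t\geq T+1\}$. This set contains any given point with $x_1>0$ once $h$ is small. On $\{t\leq T+1\}$, estimate \eqref{decay} shows that $\nabla u'$ and $F'$ are bounded uniformly in $h$. They converge to $\nabla u$ and $F$ at each point with $x_1<0$. By dominated convergence, the cost tends to $0$ with $h$.
\end{proof}

\section{Local uniqueness for the linearized equation}\label{app:local}

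We use the following case of the local theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann. In their notation it is the case $\omega_j=1$, $b_j=0$ and $U_j=V_j=x$.

\begin{quoted}[{\cite[Theorem 2.1(i)]{CFKU}}]
Let $n\geq3$, let $U$ be a neighborhood of $0\in\R^n$, and let $W\subset U$ be one side of a smooth hypersurface through $0$. Let $L_j=-\dv A_j\nabla$ have smooth, symmetric, positive definite coefficients, with $A_1=A_2$ on $W$. Suppose that both operators annihilate the coordinate functions. Let $G$ be the Dirichlet Green function of $L_1$ on a larger manifold, written in these coordinates. Suppose that, off the diagonal in $(W\times U)\cup(U\times W)$, there is a function $H$ which vanishes for $y\in W$ and satisfies
\[
L_{1,x}H=0,\qquad L_{2,y}H=(L_2-L_1)_yG,\qquad |H(x,y)|\leq C|x-y|^{2-n}.
\]
Then $A_1=A_2$ near $0$.
\end{quoted}

The kernels in Lemma~\ref{lem:local} need not be Dirichlet Green functions. We reduce to that case by quantitative Runge approximation, with the duality argument of \cite{RS}.

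\begin{proof}[Proof of Lemma~\ref{lem:local}]
After a translation and a dilation, $x_0=0$, all objects are defined near $\overline B_3$, and $A_1$ is close to a constant in $C^1$. Let $G$ be the Dirichlet Green function of $L_1$ in $B_3$. Then $S=G_1-G$ solves the homogeneous equation in each variable, so it is smooth. The same reasoning applies to $G_2$. Thus both $G_j$ are locally bounded on $L^2$, and are locally $O(|x-y|^{2-n})$.

\medskip\noindent\textbf{Step 1: Transfer of solutions.}
Let $L_1v=0$ near $\overline B_2$, with $\|v\|_{H^1(B_2)}\le1$. Fix a ball $W_0\Subset W\cap(B_2\setminus\overline B_1)$, and $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. For $\psi\in L^2(B_1)$, the function $G_1\psi$ is a solution in the shell $B_3\setminus\overline B_1$. Propagation of smallness \cite{ARRV} gives $\alpha\in(0,1)$ such that
\[
\Big|\int\psi v\Big|=\Big|\int(G_1\psi)L_1(\chi v)\Big|
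\leq C\|G_1\psi\|_{L^2(B_2\setminus B_{3/2})}
\leq C\|G_1\psi\|_{L^2(W_0)}^\alpha\|\psi\|_{L^2}^{1-\alpha}.
\]
With $N=(1-\alpha)/\alpha$, this is at most $C(e^{-k}\|\psi\|_{L^2}+e^{Nk}\|G_1\psi\|_{L^2(W_0)})$ for every $k\geq0$. By the Hahn--Banach theorem, there are $\varphi_k\in L^2(W_0)$ with
\[
\|v-G_1\varphi_k\|_{L^2(B_1)}\leq Ce^{-k},\qquad\|\varphi_k\|_{L^2}\leq Ce^{Nk}.
\]

The functions $G_2(\varphi_{k+1}-\varphi_k)$ solve the second equation in $B_1$. Their $L^2$ norms are $O(e^{Nk})$ on $B_1$. They are $O(e^{-k})$ on $W\cap B_1$, because $G_1=G_2$ on $W\times W$. Apply the three spheres inequality with radii $\rho$, $3\rho$ and $1/2$, centered at the point of $W$ on the normal at distance $2\rho$ from $0$. The exponent of the norm on the smallest ball tends to $1$ as $\rho\to0$ \cite[Theorem 2.1]{ARRV}.

For a small fixed $\rho$, it follows that $G_2\varphi_k$ converges in $L^2(B_\rho)$. The limit $Tv$ satisfies
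\[
L_2Tv=0\ \hbox{ in }B_\rho,\qquad Tv=v\ \hbox{ on }W\cap B_\rho,\qquad\|Tv\|_{L^2(B_\rho)}\leq C .
\]
By unique continuation, the first two properties determine $Tv$. So $T$ extends by homogeneity to a bounded linear operator on the space of all such solutions $v$.

\medskip\noindent\textbf{Step 2: Reduction.}
For $x\in W\cap B_\rho$ and $y\in B_\rho$, put
\[
K(x,y)=G_2(x,y)-T[S(x,\cdot)](y).
\]
The last term is smooth near $(0,0)$. Off the diagonal we have $L_{1,x}K=L_{2,y}K=0$, and $K=G$ for $y\in W$.

Let $U_1$ be the $n$-tuple of solutions of the first equation in $B_3$ with boundary values $x$, minus its value at $0$. As $A_1$ is nearly constant, $U_1$ is a chart near $0$. The map $U_2=TU_1$ agrees with $U_1$ on $W$, so it is also a chart near $0$. The coefficients $(U_j)_*A_j$ agree on the side $W'=U_1(W)$, and both of their operators annihilate the coordinates. Near $(0,0)$ define
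\[
H(x,y)=G(U_1^{-1}x,U_1^{-1}y)-K(U_2^{-1}x,U_2^{-1}y)\quad\hbox{for }x\in W',
\]
and $H=0$ for $y\in W'$. The two definitions agree on $W'\times W'$, and $H$ satisfies the hypotheses of the quoted theorem. Hence $(U_1)_*A_1=(U_2)_*A_2$ near $0$, and we take $\Phi=U_2^{-1}\circ U_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{BM} G. Barles and E. Mironescu. On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions. \emph{Asymptot. Anal.} 82 (2013).

\bibitem{Br} T. Brander. Calder\'on problem for the $p$-Laplacian: first order derivative of conductivity on the boundary. \emph{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem{BKS} T. Brander, M. Kar and M. Salo. Enclosure method for the $p$-Laplace equation. \emph{Inverse Problems} 31 (2015).

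\bibitem{Cal} A. P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980.

\bibitem{CF} C. I. C\^arstea and A. Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. \emph{Forum Math. Sigma} 13 (2025), e147.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann. The anisotropic Calder\'on problem and its linearizations from local boundary measurements. Preprint, arXiv:2612.32591.

\bibitem{CM} A. Cianchi and V. Maz'ya. Second-order two-sided estimates in nonlinear elliptic problems. \emph{Arch. Ration. Mech. Anal.} 229 (2018).

\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau. On the hidden mechanism behind non-uniqueness results for the anisotropic Calder\'on problem with data on disjoint sets. \emph{Ann. Henri Poincar\'e} 20 (2019).

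\bibitem{DiB} E. DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 7 (1983).

\bibitem{GKS} C.-Y. Guo, M. Kar and M. Salo. Inverse problems for $p$-Laplace type equations under monotonicity assumptions. \emph{Rend. Istit. Mat. Univ. Trieste} 48 (2016), 79--99.

\bibitem{KSU} C. Kenig, M. Salo and G. Uhlmann. Reconstructions from boundary measurements on admissible manifolds. \emph{Inverse Probl. Imaging} 5 (2011).

\bibitem{KU} K. Krupchyk and G. Uhlmann. A remark on partial data inverse problems for semilinear elliptic equations. \emph{Proc. Amer. Math. Soc.} 148 (2020).

\bibitem{LZ} R.-Y. Lai and T. Zhou. Partial data inverse problems for nonlinear magnetic Schr\"odinger equations. arXiv preprint, July 2020.

\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo. Partial data inverse problems and simultaneous recovery of boundary and coefficients for semilinear elliptic equations. \emph{Rev. Mat. Iberoam.} 37 (2021).

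\bibitem{LU} J. M. Lee and G. Uhlmann. Determining anisotropic real-analytic conductivities by boundary measurements. \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem{Lie} G. M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 12 (1988).

\bibitem{LL} C.-L. Lin and Y.-H. Lin. A rigidity result for the weighted $p$-Laplace equation in higher dimensions. Preprint, arXiv:2610.05866.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{PS} P. Pucci and J. Serrin. \emph{The Maximum Principle}. Birkh\"auser, 2007.

\bibitem{RS} A. R\"uland and M. Salo. Quantitative Runge approximation and inverse problems. \emph{Int. Math. Res. Not.} (2019).

\bibitem{ST} M. Salo and L. Tzou. Inverse problems for semilinear elliptic PDE with measurements at a single point. \emph{Proc. Amer. Math. Soc.} 151 (2023).

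\bibitem{SZ} M. Salo and X. Zhong. An inverse problem for the $p$-Laplacian: boundary determination. \emph{SIAM J. Math. Anal.} 44 (2012).

\bibitem{SU} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.} 125 (1987).

\bibitem{Wo} T. H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.} 102 (2007).

\bibitem{P1} \emph{On an inverse boundary value problem for the weighted $p$-Laplace equation}. Preprint, arXiv:2612.07881.

\bibitem{P2} \emph{The inverse boundary value problem for the $p$-Laplacian on bordered surfaces of arbitrary genus}. Preprint, arXiv:2612.26874.

\bibitem{P3} \emph{Runge approximation for the $p$-Laplace equation}. Preprint, arXiv:2612.35857.

\end{thebibliography}

\end{document}
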